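\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\newcommand{\M}{{(\textnormal{M})}}
\newcommand{\En}{{(\textnormal{Enh})}}
\newcommand{\RF}{R_{\textnormal{Fb},1}}
\newcommand{\CF}{\mathcal{C}_{\textnormal{Fb}}}
\newcommand{\CN}{\mathcal{C}_{\textnormal{NoFB}}}
\newcommand{\CE}{\mathcal{C}_{\textnormal{Enh}}^{(1)}}
\newcommand{\RM}{\mathcal{R}_{\textnormal{Marton}}}
\newcommand{\RH}{\mathcal{R}_{\textnormal{relay,hb}}^{(1)}}
\newcommand{\Cs}{C_{\textnormal{swap}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Swapping Adjacent Symbols: A Short Proof that Rate-Limited Feedback
Improves over the Nofeedback Capacity of Broadcast Channels}
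\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Wigger proved that feedback of any positive rate enlarges the capacity
region of a large class of discrete memoryless broadcast channels. Their
theorem moves a rate pair of Marton's region towards an arbitrary rate pair of
the enhanced channel, in which one receiver sees both outputs. We give a short
proof of this theorem in its full generality.

In our scheme Receiver~1 feeds back a few uncoded outputs, and the transmitter
uses them only to decide which pairs of adjacent input symbols to swap.
Receiver~1 undoes the swaps and so faces its original channel. For Receiver~2
the swaps form a point-to-point channel that carries the fed-back outputs. The
theorem then follows from the nofeedback coding theorems of Shannon and Marton,
Fano's inequality, and the chain rule.
\end{abstract}

\begin{IEEEkeywords}
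Broadcast channel, Marton's region, rate-limited feedback, symbol reordering
\end{IEEEkeywords}

\section{Introduction}

Feedback leaves the capacity region of a physically degraded discrete memoryless
broadcast channel (DMBC) unchanged \cite{elgamal}, but it enlarges that of some
other DMBCs, as Dueck \cite{dueck} first showed. General inner bounds with
feedback are due to Kramer \cite{kramer03}, Shayevitz and Wigger \cite{sw}, and
Venkataramanan and Pradhan \cite{vp}. For Gaussian channels see
\cite{ol,ravi}.

Wu and Wigger \cite{wwitw,ww} showed that for a large class of DMBCs an
arbitrarily small feedback rate from one receiver already helps. Their general
result is \cite[Theorem~5]{ww}, from which they deduce the gain for
\emph{strictly essentially less-noisy} DMBCs. They obtain it from an inner bound
whose scheme combines Marton coding, Wyner-Ziv compression, and block-Markov
transmission with sliding-window and backward decoding. Bracher and Wigger
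\cite{bw} later treated semideterministic DMBCs with a two-phase scheme, which
rests on a coding theorem for receivers with partial message side-information.

The central difficulty is the same in these works. The outputs of Receiver~1
must reach Receiver~2 without burdening Receiver~1. This is achieved there by
designing and analyzing a broadcast code with an extra index in its cloud
center. We put the information into the \emph{order} of the transmitted symbols
instead. The resulting proof of \cite[Theorem~5]{ww} has the following features:
\begin{itemize}
\item Receiver~1 loses nothing, by an exact identity: reordering the uses of a
memoryless channel does not change its law.
\item There is no random codebook to analyze, and no typicality argument,
compression, rate-splitting, or Fourier-Motzkin elimination to carry out.
\item The only coding theorems invoked are Shannon's and Marton's. Neither
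involves feedback or side-information. Marton's theorem is the baseline that
the result improves on.
\end{itemize}

Sections~\ref{sec:model}--\ref{sec:def} contain the model, earlier bounds, and
definitions. Section~\ref{sec:motivation} explains the idea.
Section~\ref{sec:useful} states the theorem and its corollaries, and
Section~\ref{sec:examples} gives two examples. The scheme is described in
Section~\ref{sec:scheme}, compared with earlier ones in
Section~\ref{sec:related}, and analyzed in the Appendix.

\subsection{Notation}
All random variables take finitely many values, and logarithms are to base~2.
Boldface letters denote tuples of length $N$. Interior and boundary are taken in
$\mathbb{R}^2$. We write $a^+:=\max\{a,0\}$, $\bar a:=1-a$,
$a*b:=a\bar b+\bar a b$, and $H_{\textnormal{b}}$ for the binary entropy
function.

\section{Channel model}\label{sec:model}

The DMBC has finite alphabets $\mathcal{X},\mathcal{Y}_1,\mathcal{Y}_2$ and law
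$P_{Y_1Y_2|X}$. Over $n$ channel uses the transmitter sends two independent
uniform messages of rates $R_1$ and $R_2$, and Receiver~$i$ guesses message~$i$
from its own outputs. After use $t$, Receiver~$i$ returns a symbol from a finite
set $\mathcal{F}_{i,t}$, computed from its first $t$ outputs. These sets are
chosen by the code designer subject to
\begin{equation}\label{eq:fb}
\prod_{t=1}^n|\mathcal{F}_{i,t}|\le 2^{nR_{\textnormal{Fb},i}},
\qquad i\in\{1,2\}.
\end{equation}
Each input is a function of the messages and of all earlier feedback symbols.

We write $\CF$ for the closure of the set of rate pairs at which the error
probability can be made to vanish as $n\to\infty$, and $\CN$ for this region
when both feedback rates are zero. Throughout,
\[
L:=\log|\mathcal{Y}_1|.
\]

\section{Previous bounds}\label{sec:previous}

\subsection{Channels without feedback}

\subsubsection{Shannon's theorem}
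Let a discrete memoryless channel have capacity $C$, and let $0\le\rho<C$. Then
there are codes of length $m$ with $\lceil 2^{m\rho}\rceil$ messages whose
maximal error probability vanishes as $m\to\infty$ \cite[Chapter~7]{ct}. We have
$C>0$ as soon as two inputs induce different output distributions.

\subsubsection{Marton's theorem}
For any DMBC, any $(U_0,U_1,U_2)$, and any input $X=f(U_0,U_1,U_2)$, the region
$\CN$ contains every nonnegative pair with \cite{marton}
\begin{subequations}\label{eq:marton}
\begin{align}
R_1&\le I(U_0,U_1;Y_1)\label{eq:m1}\\
R_2&\le I(U_0,U_2;Y_2)\label{eq:m2}\\
R_1+R_2&\le I(U_0,U_1;Y_1)+I(U_2;Y_2|U_0)-I(U_1;U_2|U_0)\label{eq:m3}\\
R_1+R_2&\le I(U_0,U_2;Y_2)+I(U_1;Y_1|U_0)-I(U_1;U_2|U_0).\label{eq:m4}
\end{align}
\end{subequations}
The set of all such pairs is $\RM$. By the chain rule, \eqref{eq:m3} implies
\eqref{eq:m4} whenever
\begin{equation}\label{eq:order}
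I(U_0;Y_1)\le I(U_0;Y_2).
\end{equation}

\subsubsection{Nair-El Gamal outer bound}
For every pair in $\CN$ there is a probability mass function (pmf) $P_{UVX}$
with \cite{ne}
\begin{subequations}\label{eq:outer}
\begin{align}
R_1&\le I(U;Y_1), & R_1+R_2&\le I(U;Y_1)+I(X;Y_2|U),\label{eq:outer1}\\
R_2&\le I(V;Y_2), & R_1+R_2&\le I(V;Y_2)+I(X;Y_1|V).
\end{align}
\end{subequations}
We need this bound only for Corollary~\ref{cor:ln}.

\subsection{DMBC with feedback}

The next two regions occur in the statement of the theorem. We use their
definitions, but no coding theorem about them.

\subsubsection{The enhanced region}
The convex region $\CE$ consists of the nonnegative pairs with
\begin{equation}\label{eq:enh}
R_1\le I(U;Y_1),\qquad R_2\le I(X;Y_1,Y_2|U)
\end{equation}
for some $P_{UX}$. It is the capacity region when Receiver~2 also observes
$Y_1$, and so it contains $\CN$; see \cite{elgamal,ol}. This inclusion and the
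convexity are used only in the second part of Corollary~\ref{cor:ln}.

\subsubsection{The Wu-Wigger hybrid region}
The region $\RH$ of \cite[Theorem~3]{ww} consists of the nonnegative pairs with
\begin{subequations}\label{eq:hb}
\begin{align}
R_1&\le I(U_0,U_1;Y_1|Q)\label{eq:h1}\\
R_2&\le I(U_0,U_2;Y_2,\tilde Y_1|Q)-D_1\label{eq:h2}\\
R_1+R_2&\le I(U_0,U_1;Y_1|Q)+I(U_2;Y_2,\tilde Y_1|U_0,Q)
 -I(U_1;U_2|U_0,Q)-(D_2-\RF)^+\label{eq:h3}\\
R_1+R_2&\le I(U_0,U_2;Y_2,\tilde Y_1|Q)+I(U_1;Y_1|U_0,Q)
 -I(U_1;U_2|U_0,Q)-D_1\label{eq:h4}
\end{align}
\end{subequations}
for some $P_QP_{U_0U_1U_2|Q}P_{\tilde Y_1|Y_1U_0Q}$ and $X=f(U_0,U_1,U_2,Q)$
such that $D_3\le\RF$. Here
\[
D_1:=I(\tilde Y_1;U_0,U_1,U_2,Y_1|Y_2,Q),\quad
D_2:=I(\tilde Y_1;Y_1|U_0,Y_2,Q),\quad
D_3:=I(\tilde Y_1;U_1,Y_1|U_0,U_2,Y_2,Q).
\]

\section{Definitions}\label{sec:def}

\begin{Definition}[From \cite{nair,ww}]\label{def:ln}
A set $\mathcal{P}$ of input pmfs is a \emph{sufficient class} if every
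$P_{UVX}$ can be replaced by a pmf whose $X$-marginal is in $\mathcal{P}$
without decreasing any of the four right-hand sides in \eqref{eq:outer}. Output
$Y_2$ is \emph{strictly essentially less-noisy} than $Y_1$ if, for some
sufficient class $\mathcal{P}$, all $P_{UX}$ with $P_X\in\mathcal{P}$ satisfy
$I(U;Y_1)\le I(U;Y_2)$, with strict inequality when $I(U;Y_1)>0$.
\end{Definition}

Our proof is built on the following point-to-point channel.

\begin{Definition}[Swap Channel]\label{def:swap}
Given a pair $(U,Y)$, let $(U',Y')$ be an independent copy of it. The
\emph{swap channel} of $(U,Y)$ has input alphabet $\{0,1\}$. Its output is
$(U,U',Y,Y')$ on input $0$ and $(U,U',Y',Y)$ on input $1$.
\end{Definition}

If $I(U;Y)>0$, then the swap channel has positive capacity. Indeed, the first and
third entries of its output are dependent on input $0$ and independent on
input~$1$.

\section{Motivation: Information in the order of symbols}\label{sec:motivation}

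Divide a frame of $N$ channel uses into a short first part of length
$k=\gamma N$ and a long second part. We would like to operate the first part at
a point of $\CE$ and the second at a point of $\RM$. For this, Receiver~2 needs
the tuple $W$ of the first $k$ outputs of Receiver~1. Feedback brings $W$ to the
transmitter. Forwarding it as an ordinary private message, however, costs a rate
of order $\gamma$, which is also the order of the hoped-for gain.

Suppose instead that $W$ selects a pattern of swaps in the second part.
Receiver~1 knows the pattern and is unaffected. Receiver~2 does not know it, and
this has two effects on Marton's constraints:
\begin{itemize}
\item The terms not conditioned on $U_0$ decrease by at most $H(W)\le kL$. For
small $\gamma$ this is harmless if \eqref{eq:m2} and \eqref{eq:order} are strict.
\item The term conditioned on $U_0$, in the critical constraint \eqref{eq:m3},
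is as large as if $W$ were known, up to $o(N)$. The reason is that the
$U_0$-symbols and the outputs of Receiver~2 together form outputs of a swap
channel, from which $W$ can be decoded.
\end{itemize}

\section{Usefulness of feedback}\label{sec:useful}

The following is \cite[Theorem~5]{ww}, with an explicit range for $\gamma$.

\begin{Theorem}\label{thm:main}
Let $\RF>0$. Suppose that the nonnegative pair $(R_1^\M,R_2^\M)$ satisfies
\eqref{eq:marton} for $(U_0^\M,U_1^\M,U_2^\M,X^\M)$ with outputs
$(Y_1^\M,Y_2^\M)$,\footnote{It is no restriction that the input be a function of
the auxiliaries. Otherwise write $X=f(U_0,U_1,U_2,T)$ with $T$ independent of
$(U_0,U_1,U_2)$, and replace $U_1$ by $(U_1,T)$. No right-hand side of
\eqref{eq:marton} decreases, and $\Gamma$, $\delta$, $\Cs$ do not change.} and
that
\begin{equation}\label{eq:hyp}
\Gamma:=I(U_0^\M;Y_2^\M)-I(U_0^\M;Y_1^\M)>0,\qquad
\delta:=I(U_0^\M,U_2^\M;Y_2^\M)-R_2^\M>0.
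\end{equation}
Let $(R_1^\En,R_2^\En)\in\CE$. Then for all sufficiently small $\gamma\in(0,1)$
the pair
\begin{equation}\label{eq:pair}
R_i:=(1-\gamma)R_i^\M+\gamma R_i^\En,\qquad i\in\{1,2\},
\end{equation}
belongs both to $\RH$ and to $\CF$. It suffices that
\begin{equation}\label{eq:gamma}
\gamma L<(1-\gamma)\min\{\Gamma,\ \delta,\ \RF,\ \Cs/2\},
\end{equation}
where $\Cs$ is the capacity of the swap channel of $(U_0^\M,Y_2^\M)$.
\end{Theorem}
\begin{IEEEproof}
See Section~\ref{sec:scheme} and the Appendix.
\end{IEEEproof}

Since $I(U_0^\M;Y_2^\M)\ge\Gamma>0$, we have $\Cs>0$, and so \eqref{eq:gamma}
does hold for all small $\gamma$. By symmetry, the theorem and the corollaries
below remain true with the roles of the receivers reversed. The corollaries
correspond to \cite[Corollaries~3 and~4]{ww}, and we deduce them along the lines
of that paper.

\begin{Corollary}\label{cor:gen}
If a pair $(R_1^\M,R_2^\M)$ as in Theorem~\ref{thm:main} is an interior point of
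$\CE$, then it is an interior point of $\CF$. If it is also a boundary point of
$\RM$, then $\RM\subsetneq\CF$, and so feedback enlarges the capacity region
provided that $\RM=\CN$.
\end{Corollary}
\begin{IEEEproof}
Both rates are positive, and some pair in $\CE$ exceeds both strictly. The pair
\eqref{eq:pair} then does so too, and it lies in $\CF$ for small $\gamma$. This
proves the first claim, because rates can always be lowered. The second follows
from $\RM\subseteq\CF$.
\end{IEEEproof}

\begin{Corollary}\label{cor:ln}
Let $\RF>0$, and let $Y_2$ be strictly essentially less-noisy than $Y_1$.
\begin{enumerate}
\item Every point of $\CN$ that is interior to $\CE$ is interior to $\CF$.
\item If $\CN\ne\CE$ and the channel to Receiver~1 has positive capacity, then
$\CN\subsetneq\CF$.
\end{enumerate}
\end{Corollary}
\begin{IEEEproof}
Take $(R_1,R_2)\in\CN$ with $R_1>0$. By Definition~\ref{def:ln}, it satisfies
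\eqref{eq:outer1} for some $P_{UX}$ with $P_X\in\mathcal{P}$. As
$I(U;Y_1)\ge R_1>0$, we have $\Gamma:=I(U;Y_2)-I(U;Y_1)>0$, and
\eqref{eq:outer1} gives $R_1+R_2\le I(U,X;Y_2)-\Gamma$. Thus \eqref{eq:marton}
and \eqref{eq:hyp} hold for $(U_0,U_1,U_2)=(U,\textnormal{const.},X)$, and 1)
follows from Corollary~\ref{cor:gen}.

In 2), a pair with $R_1>0$ exists, so the above gives $I(U;Y_2)>0$ for some
$P_{UX}$. Both single-user capacities are therefore positive, and by
time-sharing $\CN$ has an interior point $A$. Pick $A'\in\CE\setminus\CN$. The
segment $[A,A')$ lies in the interior of the convex set $\CE$, and it contains a
boundary point of the closed set $\CN$. By 1), this point is interior to $\CF$.
\end{IEEEproof}

The positive-capacity assumption in 2) is not stated in \cite{ww}. It excludes
only a degenerate case, and Example~\ref{ex:deg} shows that it is needed.

\section{Examples}\label{sec:examples}

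\begin{Example}
Let the receivers observe $X$ through independent binary symmetric channels with
cross-over probabilities $0<p_2<p_1<1/2$. Take $U_0$ uniform on $\{0,1\}$, $U_1$
constant, and $U_2=X$, where $X$ is $U_0$ flipped with probability
$\beta\in(0,1/2)$. Put $q:=\beta*p_2$. The boundary point
$\big(1-H_{\textnormal{b}}(\beta*p_1),\,
H_{\textnormal{b}}(q)-H_{\textnormal{b}}(p_2)\big)$ of $\CN$ has
\[
\Gamma=H_{\textnormal{b}}(\beta*p_1)-H_{\textnormal{b}}(q)>0,\qquad
\delta=1-H_{\textnormal{b}}(q)>0.
\]
An output of the swap channel is informative only if $U\ne U'$ and $Y\ne Y'$.
The channel thus delivers its input with probability $\bar q^2/2$, flips it with
probability $q^2/2$, and otherwise erases it. Hence
\[
\Cs=\frac{q^2+\bar q^2}{2}
\left(1-H_{\textnormal{b}}\Big(\frac{q^2}{q^2+\bar q^2}\Big)\right).
\]
Use the same $(U_0,X)$ in \eqref{eq:enh}. For each $\gamma$ satisfying
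\eqref{eq:gamma}, feedback then raises $R_2$ by $\gamma I(X;Y_1|U_0,Y_2)>0$ and
leaves $R_1$ unchanged.
\end{Example}

\begin{Example}\label{ex:deg}
Let $Y_1$ be a uniform bit independent of the binary input $X$, and let
$Y_2=X\oplus Y_1$. Definition~\ref{def:ln} is met because
$I(U;Y_1)=I(U;Y_2)=0$ always. With or without feedback, each receiver sees
independent uniform bits regardless of the messages. So $\CN=\CF=\{(0,0)\}$,
although $(0,1)\in\CE$.
\end{Example}

\section{Coding scheme}\label{sec:scheme}

Fix a rational $\gamma\in(0,1)$ satisfying \eqref{eq:gamma}. Let the frame
length $N$ range over the values for which $k:=\gamma N$ and $m:=(1-\gamma)N/2$
are integers.

\textit{1) Swap code}: By \eqref{eq:gamma}, the rate $kL/m=2\gamma L/(1-\gamma)$
is below $\Cs$. Shannon's theorem gives a code
\[
s\colon\mathcal{Y}_1^k\to\{0,1\}^m
\]
for the swap channel whose maximal error probability $\varepsilon_N$ vanishes as
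$N\to\infty$. For $w\in\mathcal{Y}_1^k$, let $\sigma_w$ act on $N$-tuples by
exchanging entries $k+2j-1$ and $k+2j$ for each $j$ with $s_j(w)=1$. This map
fixes the first $k$ entries and is its own inverse.

\textit{2) Transmission of a frame}: Given $\bx\in\mathcal{X}^N$, the transmitter
first sends $x_1,\ldots,x_k$. Receiver~1 feeds back the tuple
$W\in\mathcal{Y}_1^k$ that it has observed. The transmitter then sends the
remaining $2m$ entries of $\sigma_W(\bx)$.

\textit{3) Reception of a frame}: For $i\in\{1,2\}$, let $\bY_i$ be the result of
applying $\sigma_W$ to the $N$ outputs of Receiver~$i$. Receiver~1 knows $W$ and
computes $\bY_1$. Receiver~2 keeps its outputs as they arrive, namely
\begin{equation}\label{eq:Z}
\bZ=\sigma_W(\bY_2),\qquad\text{where } W=(Y_{1,1},\ldots,Y_{1,k}).
\end{equation}

\textit{4) Outer code}: Steps 2) and 3), repeated frame after frame, define a new
DMBC with input $\bx$ and outputs $\bY_1$ and $\bZ$. We call it the \emph{frame
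channel}, and we use an ordinary nofeedback code on it. Each frame needs
$kL\le N\RF$ feedback bits, so \eqref{eq:fb} holds. Consequently,
\begin{equation}\label{eq:reduction}
(Nr_1,Nr_2)\in\CN\text{ of the frame channel}
\quad\Longrightarrow\quad(r_1,r_2)\in\CF.
\end{equation}
(If $N$ does not divide the blocklength, fewer than $N$ channel uses stay idle,
which does not affect the limiting rates.)

\textit{5) Analysis}: See the Appendix.

\section{Comparison with previous works}\label{sec:related}

\subsection{The Wu-Wigger schemes}
Theorem~\ref{thm:main} is due to Wu and Wigger \cite{ww}. So are the insight
that the gap $\Gamma$ can pay for forwarding information known to Receiver~1,
and the time-shared variables in Step~1 of the Appendix. In \cite{ww},
achievability is deduced from the inclusion $\RH\subseteq\CF$. The proof of that
inclusion refers to the error analyses of two block-Markov schemes
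\cite[Appendices~A and~B]{ww}, each of which ends in a Fourier-Motzkin
elimination on more than ten inequalities. The earlier proof in \cite{wwitw}
covers strictly less-noisy DMBCs. It also uses block-Markov and Wyner-Ziv
coding, and adds queues that carry compression bits between time-sharing phases.
Steps~2--4 of the Appendix replace these analyses.

Those schemes also give results that are not our subject. We do not rederive the
general inner bounds of \cite[Theorems~1--4]{ww}. Nor have we optimized the
threshold \eqref{eq:gamma}: the statement in \cite{ww} specifies none, but its
proof can allow larger values of $\gamma$.

\subsection{The Bracher-Wigger scheme}
The division into two phases, with the first-phase outputs of one receiver
delivered to the other during the second phase, appears in \cite{bw} for
semideterministic DMBCs. There the feedback becomes a message that one receiver
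already knows, a setting studied in \cite{tuncel,ks}. That route requires
Marton's coding theorem to be proved anew with partial message side-information,
using rate-splitting or a binned cloud center. The swaps make such an extension
unnecessary, since the knowledge of Receiver~1 is used up before any broadcast
decoding takes place.

\subsection{Block channels and reordering}
Applying Marton's region to blocks of channel uses inside which feedback operates
goes back at least to Kramer \cite{kramer03,kramer14}. Signaling through the
order of symbols is also an old idea; see permutation modulation \cite{slepian}
and protocol coding \cite{pu}. What we add is to let the feedback choose the
order, with the cloud-center symbols as the reference against which the order is
read. We are not aware of an earlier use of this device.

\appendix[Proof of Theorem~\ref{thm:main}]

\textit{Step 1: Time-sharing.}
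Let $\gamma\in(0,1)$ satisfy \eqref{eq:gamma}, and let $(R_1^\En,R_2^\En)$
satisfy \eqref{eq:enh} for $(U^\En,X^\En)$. Let $Q=\textnormal{Enh}$ with
probability $\gamma$ and $Q=\textnormal{M}$ otherwise, independently of all
these variables, and set
\[
(U_0,U_1,U_2,X,\tilde Y_1):=
\begin{cases}
(U^\En,\ \textnormal{const.},\ X^\En,\ X^\En,\ Y_1)
 &\text{if }Q=\textnormal{Enh},\\
(U_0^\M,\ U_1^\M,\ U_2^\M,\ X^\M,\ \textnormal{const.})
 &\text{if }Q=\textnormal{M},
\end{cases}
\]
where $Y_1,Y_2$ are the outputs for input $X$. The pair \eqref{eq:pair} satisfies
\begin{subequations}\label{eq:single}
\begin{align}
R_1&\le I(U_0,U_1;Y_1|Q)\label{eq:s1}\\
R_2&\le I(U_0,U_2;Y_2,\tilde Y_1|Q)-\gamma L\label{eq:s2}\\
R_1+R_2&\le I(U_0,U_1;Y_1|Q)+I(U_2;Y_2,\tilde Y_1|U_0,Q)-I(U_1;U_2|U_0,Q)
 \label{eq:s3}\\
I(U_0;Y_1|Q)&\le I(U_0;Y_2,\tilde Y_1|Q)-\gamma L.\label{eq:s4}
\end{align}
\end{subequations}
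To see this, first omit the terms $\gamma L$. Given $Q=\textnormal{Enh}$, the four
inequalities hold for $(R_1^\En,R_2^\En)$ by \eqref{eq:enh} and the chain rule.
Given $Q=\textnormal{M}$, they hold for $(R_1^\M,R_2^\M)$ by hypothesis, with
slack $\delta$ in the second and $\Gamma$ in the fourth. Averaging over $Q$
leaves slacks of at least $(1-\gamma)\delta$ and $(1-\gamma)\Gamma$, and both
exceed $\gamma L$.

Each of $D_1,D_2,D_3$ is at most $H(\tilde Y_1|Q)\le\gamma L\le\RF$. Hence
\eqref{eq:s1}--\eqref{eq:s3} give \eqref{eq:h1}--\eqref{eq:h3}, and the sum of
\eqref{eq:s3} and \eqref{eq:s4} gives \eqref{eq:h4}. Thus $(R_1,R_2)\in\RH$.

It remains to show that $(R_1,R_2)\in\CF$. Since $\CF$ is closed and
\eqref{eq:gamma} is an open condition, we may assume that $\gamma$ is rational
and use the scheme of Section~\ref{sec:scheme}.

\medskip
\textit{Step 2: Undoing the swaps restores the channel.}
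For every frame input $\bx$,
\begin{equation}\label{eq:product}
\Pr[\bY_1=\by_1,\bY_2=\by_2\mid\bx]
=\prod_{t=1}^N P_{Y_1Y_2|X}(y_{1,t},y_{2,t}|x_t).
\end{equation}
Indeed, put $w=(y_{1,1},\ldots,y_{1,k})$. The event says that the physical
outputs are $\sigma_w(\by_1)$ and $\sigma_w(\by_2)$, and the physical inputs are
then $\sigma_w(\bx)$. Its probability is the product above with the factors
reordered.

Choose auxiliaries $\bU_0,\bU_1,\bU_2$ and an input $\mathbf{X}$ for the frame
channel as follows. The tuples $(U_{0,t},U_{1,t},U_{2,t},X_t)$ are independent
over $t$. They have the law of $(U_0,U_1,U_2,X)$ given $Q=\textnormal{Enh}$ for
$t\le k$, and given $Q=\textnormal{M}$ for $t>k$. Then $\mathbf{X}$ is a function
of $(\bU_0,\bU_1,\bU_2)$.

By \eqref{eq:product}, the tuples stay independent when $(Y_{1,t},Y_{2,t})$ is
appended, so mutual informations add over $t$. The role of the
$\tilde Y_1$-symbols is played by $W$. By \eqref{eq:Z}, the pairs $(\bY_2,W)$ and
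$(\bZ,W)$ determine each other. Multiplying \eqref{eq:single} by $N$ therefore
gives
\begin{subequations}\label{eq:frame}
\begin{align}
NR_1&\le I(\bU_0,\bU_1;\bY_1)\label{eq:f1}\\
NR_2&\le I(\bU_0,\bU_2;\bZ,W)-kL\label{eq:f2}\\
N(R_1+R_2)&\le I(\bU_0,\bU_1;\bY_1)+I(\bU_2;\bZ,W|\bU_0)-I(\bU_1;\bU_2|\bU_0)
 \label{eq:f3}\\
I(\bU_0;\bY_1)&\le I(\bU_0;\bZ,W)-kL.\label{eq:f4}
\end{align}
\end{subequations}

\medskip
\textit{Step 3: The swaps reveal $W$.}
The pairs $(U_{0,t},Y_{2,t})$ with $t>k$ are independent copies of
$(U_0^\M,Y_2^\M)$, and they are jointly independent of $W$. So, given $W=w$, the
quadruples
\[
\big(U_{0,k+2j-1},\ U_{0,k+2j},\ Z_{k+2j-1},\ Z_{k+2j}\big),
\qquad j=1,\ldots,m,
\]
are distributed as the outputs of the memoryless swap channel for the codeword
$s(w)$. Hence $W$ can be guessed from $(\bU_0,\bZ)$ with error probability at
most $\varepsilon_N$, and Fano's inequality yields
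\begin{equation}\label{eq:fano}
\eta_N:=\frac1N H(W|\bU_0,\bZ)\le\frac1N+\varepsilon_N\gamma L
\longrightarrow0.
\end{equation}

\medskip
\textit{Step 4: Removing $W$.}
By the chain rule, deleting $W$ lowers the mutual informations on the right of
\eqref{eq:f2} and \eqref{eq:f4} by at most $H(W)\le kL$. It lowers the one in
\eqref{eq:f3} by at most $H(W|\bU_0,\bZ)=N\eta_N$. We are left with \eqref{eq:f1}
and
\begin{align*}
NR_2&\le I(\bU_0,\bU_2;\bZ)\\
N(R_1+R_2-\eta_N)&\le I(\bU_0,\bU_1;\bY_1)+I(\bU_2;\bZ|\bU_0)
 -I(\bU_1;\bU_2|\bU_0)\\
I(\bU_0;\bY_1)&\le I(\bU_0;\bZ).
\end{align*}
Put $r_i:=(R_i-\eta_N)^+$. If $r_1=r_2=0$, then trivially $(r_1,r_2)\in\CF$.
Otherwise $r_1+r_2\le R_1+R_2-\eta_N$. The pair $(Nr_1,Nr_2)$ then satisfies
\eqref{eq:m1}--\eqref{eq:m3} for the frame channel, and \eqref{eq:m4} follows
because \eqref{eq:order} holds for that channel. Marton's theorem and
\eqref{eq:reduction} give $(r_1,r_2)\in\CF$. Letting $N\to\infty$ and using
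\eqref{eq:fano}, we conclude that $(R_1,R_2)\in\CF$. \hfill$\blacksquare$

\end{document}
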